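\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\bb}[1]{{\mathbb #1}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title[Strong asymmetric limit in dimension $d\ge2$]
{Strong asymmetric limit of the dynamical rate function of the weakly
asymmetric exclusion process in dimension $d\ge 2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the weakly asymmetric exclusion process on the torus of dimension
$d\ge2$, driven along a coordinate axis. We determine the $\Gamma$-limit, as
the field diverges, of its dynamical large deviation functional on the
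hyperbolic time scale. The limit is a convex functional, given on all
trajectories by a cell problem in which diffusion and noise act only in the
directions orthogonal to the field. It reproduces the Jensen--Varadhan cost of
non-entropic shocks, but it differs even from the convex envelope of the
Jensen--Varadhan functional. The proof rests on a total variation bound for
optimal paths which is uniform in the field. We also show that the asymmetric
exclusion process satisfies the large deviation lower bound with the same
functional.
\end{abstract}

\maketitle

\section{Introduction}

The large deviations of a lattice gas with diffusive hydrodynamics are
governed, in every dimension, by a quadratic action \cite{KOV,MFT}. Much less
is known for driven gases on the hyperbolic time scale, where the density
solves a conservation law and develops shocks. One way to reach this regime is
to start from a weakly driven gas and let the field diverge.

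The model we consider is the following. Particles move on the discrete torus of
side $N$, with at most one particle per site. Each of them attempts to jump at
rate $1\pm E/2N$ in the directions $\pm e_1$, and at rate one in each of the
other directions. Write $(x,y)\in\bb T\times\bb T^{d-1}$ for the macroscopic
position, and set $\epsilon=1/E$ and $\chi(u)=u(1-u)$. Over times of order
$\epsilon N^2$, the probability of a density trajectory $u$ is of order
$\exp\{-N^dI_\epsilon(u)\}$, where $I_\epsilon(u)$ is the least value of
\begin{equation}\label{i1}
\frac1{4\epsilon}\int\frac{|F|^2}{\chi(u)}
\qquad\text{subject to}\qquad
\partial_tu+\partial_x\chi(u)=\epsilon\Delta u-\dv F\;.
\end{equation}

Bertini, Gabrielli and Landim \cite{BGL} proved that for $d=1$, with reservoirs
pushing in the direction of the field, the quasi-potential $\Gamma$-converges
as the field diverges to the free energy of the asymmetric exclusion process
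\cite{DLS}. They asked whether the dynamical functional converges as well. In
dimension one the expected limit is the functional of Jensen and Varadhan
\cite{Je,Va}, see \cite{BD}. It is finite only on weak solutions of the
inviscid Burgers equation, and it charges the positive part of their entropy
production. Quastel and Tsai \cite{QT} obtained the full large deviation
principle for the one-dimensional totally asymmetric process from its exact
solution. For the action \eqref{i1} with $d=1$, Bellettini, Bertini, Mariani
and Novaga \cite{BBMN} proved the $\Gamma$-liminf inequality, and the
$\Gamma$-limsup inequality on a class of regular solutions. The obstacle there
is the approximation of weak solutions which do not have bounded variation.
Multidimensional versions, in which the limit is again an entropy cost of weak
solutions, are discussed in \cite{BM,BBC}.

In this paper we prove that for $d\ge2$ the functional $I_\epsilon$
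$\Gamma$-converges on the whole space of trajectories, and we identify the
limit. It is a sum of contributions of the lines parallel to the field. Around
each line the density may have a structure $U(t,x,\theta)$ on the transverse
scale $\theta=y/\sqrt\epsilon$, of which only the average over $\theta$ is
observed. The cost of the line is the relaxation of
\begin{equation}\label{i2}
\frac14\int\Big\langle\frac{|F|^2}{\chi(U)}\Big\rangle
\qquad\text{subject to}\qquad
\partial_tU+\partial_x\chi(U)=\Delta_\theta U-\dv_\theta F\;,
\end{equation}
where $U$ is smooth and $\langle\cdot\rangle$ is the average over $\theta$.

Problem \eqref{i2} contains no viscosity or noise in the direction of the
field, and no term for shocks. The reason is that a slightly tilted shock feels
the transverse diffusion as a viscosity. The transverse noise can then sustain
a non-entropic shock at exactly the Jensen--Varadhan cost.

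The difficulty is to show that nothing is lost by discarding the longitudinal
noise. The limit is convex, so it is enough to treat the paths which optimize
linear observables. Our main observation, proved in Section~\ref{s3}, is that
after the addition of a slow creation and annihilation of particles these paths
have bounded variation in $x$, uniformly in $\epsilon$. We split the chemical
potential into a forward and a backward momentum, as in the time reversal
formalism of \cite{MFT}. The $x$-derivatives of the two momenta solve a
cooperative forward--backward system, which admits the mobility as an exact
weight. Irregular weak solutions therefore never have to be approximated.

In Section~\ref{s4} we replace the shocks of a path of bounded variation by
tilted smooth layers. This is a blow-up argument in the spirit of \cite{FM},
carried out in parabolic boxes; see \cite{Po} for upper bounds on functions of
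bounded variation in the one-dimensional problem. The $\Gamma$-convergence is
proved in Section~\ref{s5}.

In Section~\ref{s6} we prove that the limit gives a large deviation lower bound
whenever $E\to\infty$ with $N$. This includes the asymmetric exclusion process,
for which $E$ is of order $N$. We expect the matching upper bound for that
process but do not prove it: as in \cite{BGL}, our upper bound is obtained by
letting first $N$ and then $E$ diverge. We do not treat reservoirs.

\section{Notation and Results}

\subsection*{The exclusion process}

Fix $T>0$ and $d\ge2$, and set $n=d-1$. For $N\ge1$ and $\epsilon\ge1/2N$,
consider the Markov process $\eta_t$ on $\{0,1\}^{(\bb Z/N\bb Z)^d}$ with
generator
\begin{equation}\label{gen}
(L_{N,\epsilon}f)(\eta)=\sum_{i}\sum_{|e|=1}
\Big(\epsilon N^2+\frac N2\,e\cdot e_1\Big)\,\eta(i)[1-\eta(i+e)]\,
[f(\eta^{i,i+e})-f(\eta)]\;,
\end{equation}
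where $\eta^{i,j}$ is obtained from $\eta$ by exchanging the occupations of $i$
and $j$. Its law is denoted by $\bb P^{N,\epsilon}$. For fixed $\epsilon$ this
is the weakly asymmetric process with field $1/\epsilon$. For $\epsilon$
proportional to $1/N$ it is an asymmetric process speeded up by $N$.

Let $\mc U$ be the set of measurable functions $[0,T]\times\bb T^d\to[0,1]$
with the weak topology; it is compact and metrizable. The empirical density
$\pi^N\in\mc U$ equals $\eta_t(i)$ on the cube of side $1/N$ centered at $i/N$.
We fix throughout a measurable initial profile $\gamma:\bb T^d\to[0,1]$.

\subsection*{The dynamical large deviation principle}

Set
\[
\mc A_\epsilon(u,F)=\frac1{4\epsilon}\int_0^T\!\!\int_{\bb T^d}
\frac{|F|^2}{\chi(u)}\;,
\]
with $0/0=0$. If $u\in\mc U$ and $\nabla u\in L^2$, let $I_\epsilon(u)$ be the
infimum of $\mc A_\epsilon(u,F)$ over the vector fields $F$ for which the
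equation in \eqref{i1} holds weakly with $u(0)=\gamma$. Otherwise let
$I_\epsilon(u)=\infty$. The following result is known \cite{KOV,BFG}. It is
stated there in the finer Skorohod topology, and is needed only for
Corollary~\ref{cor}.

\begin{theorem}\label{kov}
Fix $\epsilon>0$ and deterministic initial configurations whose empirical
densities converge weakly to $\gamma$. Under $\bb P^{N,\epsilon}$, the sequence
$\pi^N$ satisfies a large deviation principle in $\mc U$ with speed $N^d$ and
rate function $I_\epsilon$.
\end{theorem}

We also keep track of the current $\chi(u)$ induced by the field. Let
$\mc X=\mc U\times\mc U$. Define $\mc I_\epsilon(u,w)=I_\epsilon(u)$ if
$w=\chi(u)$, and $\mc I_\epsilon(u,w)=\infty$ otherwise. We write $\mc X_1$ for
the analogous space of pairs of functions on $[0,T]\times\bb T$, and fix on it
a metric bounded by one. A superscript $y$ denotes the restriction to a line,
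for instance $u^y(t,x)=u(t,x,y)$.

\subsection*{The cell problem}

A \emph{cell} is a pair $\Xi=(U,F)$ of smooth functions on
$[0,T]\times\bb T\times\bb R^n$, with values in $(0,1)$ and $\bb R^n$, which
are $L$-periodic in each coordinate of $\theta\in\bb R^n$ for some $L>0$. Let
$\langle\cdot\rangle$ be the average over $\theta$. The mean of the cell is
$\overline\Xi=(\langle U\rangle,\langle\chi(U)\rangle)\in\mc X_1$. Its action,
and its defect relative to a profile $g:\bb T\to[0,1]$, are
\begin{align*}
\mc A(\Xi)&=\frac14\int_0^T\!\!\int_{\bb T}
\Big\langle\frac{|F|^2}{\chi(U)}\Big\rangle\;,\\
\mc R(\Xi|g)&=\int_0^T\!\!\int_{\bb T}\big\langle
|\partial_tU+\partial_x\chi(U)-\Delta_\theta U+\dv_\theta F|\big\rangle
+\int_{\bb T}\big\langle|U(0)-g|\big\rangle\;.
\end{align*}
The precise meaning of \eqref{i2} is the functional on $\mc X_1$ given by
\begin{equation}\label{F}
\mc F(u,w|g)=\inf\Big\{\varliminf_{k\to\infty}\mc A(\Xi_k)\;:\;
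\overline\Xi_k\to(u,w),\ \ \mc R(\Xi_k|g)\to0\Big\}\;.
\end{equation}
By construction, $\mc F$ is lower semicontinuous on $\mc X_1\times L^1(\bb T)$.
For $(u,w)\in\mc X$ set
\begin{equation}\label{I}
\mc I(u,w)=\int_{\bb T^n}\mc F(u^y,w^y|\gamma^y)\,dy\;,\qquad
I(u)=\inf_{w}\mc I(u,w)\;.
\end{equation}

\subsection*{The asymmetric limit}

Recall that $\mc I_\epsilon$ $\Gamma$-converges to $\mc I$ if two conditions
hold at every point $z$. First,
$\varliminf\mc I_\epsilon(z_\epsilon)\ge\mc I(z)$ for all $z_\epsilon\to z$.
Second, $\varlimsup\mc I_\epsilon(z_\epsilon)\le\mc I(z)$ for some
$z_\epsilon\to z$.

\begin{theorem}\label{main}
For every $d\ge2$, $T>0$ and $\gamma$, the functionals $\mc I_\epsilon$
$\Gamma$-converge in $\mc X$ to $\mc I$ as $\epsilon\to0$.
\end{theorem}

Since $\mc U$ is compact, it follows that $I_\epsilon$ $\Gamma$-converges in
$\mc U$ to $I$. Together with Theorem~\ref{kov}, this gives the asymptotics of
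the particle system.

\begin{corollary}\label{cor}
With initial configurations as in Theorem~\ref{kov}, for every closed
$\mc C\subset\mc U$ and every open $\mc O\subset\mc U$,
\begin{align*}
\varlimsup_{\epsilon\to0}\varlimsup_{N\to\infty}\frac1{N^d}
\log\bb P^{N,\epsilon}(\pi^N\in\mc C)&\le-\inf_{\mc C}I\;,\\
\varliminf_{\epsilon\to0}\varliminf_{N\to\infty}\frac1{N^d}
\log\bb P^{N,\epsilon}(\pi^N\in\mc O)&\ge-\inf_{\mc O}I\;.
\end{align*}
\end{corollary}

We next compare $\mc F$ with the Jensen--Varadhan functional. Let
$s(v)=v\log 2v+(1-v)\log2(1-v)$, so that $s''=1/\chi$, and let
$\psi(v)=\int_{1/2}^vs'\chi'$. Suppose that $w=\chi(u)$ and that $u$ is a weak
solution of $\partial_tu+\partial_x\chi(u)=0$ with datum $g$. We then set
\[
\mc J(u,w|g)=\sup_\varphi\Big\{-\int_0^T\!\!\int_{\bb T}
\big[s(u)\,\partial_t\varphi+\psi(u)\,\partial_x\varphi\big]\Big\}\;,
\]
where $\varphi$ runs over $C_c^\infty((0,T)\times\bb T;[0,1])$. In all other
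cases $\mc J(u,w|g)=\infty$.

\begin{theorem}\label{prop}
Let $g:\bb T\to[0,1]$ be measurable.
\begin{enumerate}
\item[(i)] The functional $\mc F(\cdot|g)$ is convex. Where it is finite,
$\partial_tu+\partial_xw=0$, $u(0)=g$ and $w\le\chi(u)$. It vanishes if and
only if $w=\chi(u)$ and $u$ is the entropy solution with datum $g$.
\item[(ii)] We have $\mc F(u,\chi(u)|g)\ge\mc J(u,\chi(u)|g)$. Equality holds
if $g$ is Lipschitz, $u$ is bounded away from $0$ and $1$, and $\partial_xu$ is
a finite measure.
\item[(iii)] If $g=1/2$ and $T$ is large, then at some point $\mc F(\cdot|g)$
is strictly smaller than the lower semicontinuous convex envelope of
$\mc J(\cdot|g)$.
\end{enumerate}
\end{theorem}

By (iii), the limit is not obtained by letting the lines fluctuate as
independent one-dimensional systems. Our last result covers all strengths of
the asymmetry.

\begin{theorem}\label{asep}
Let $\epsilon_N\to0$ with $\epsilon_N\ge1/2N$. Let the initial occupations be
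independent, with means given by the averages of $\gamma$ over the cubes of
side $1/N$. For every open $\mc O\subset\mc U$,
\[
\varliminf_{N\to\infty}\frac1{N^d}\log\bb P^{N,\epsilon_N}(\pi^N\in\mc O)
\ge-\inf_{\mc O}I\;.
\]
\end{theorem}

\section{The optimal paths}\label{s3}

Fix smooth functions $H,G$ on $[0,T]\times\bb T^d$, and set
\[
\Phi(u,w)=\int(Hu+Gw)\;,\qquad
\Lambda_\epsilon=\sup_{\mc X}\,(\Phi-\mc I_\epsilon)\;,\qquad
K_0=\|H\|_\infty+\|G\|_\infty\;.
\]
A \emph{path with source} is a smooth triple $(u,F,r)$ on $[0,T]\times\bb T^d$
such that $0<u<1$ and
\begin{equation}\label{src}
\partial_tu+\partial_x\chi(u)=\epsilon\Delta u-\dv F+r\;.
\end{equation}
The aim of this section is the following estimate.

\begin{theorem}\label{bv}
Let $\gamma':\bb T^d\to(0,1)$ be smooth. There are $\delta,C>0$, depending only
on $T,H,G,\gamma'$, with the following property. For all
$\epsilon,\alpha\in(0,1]$ there is a path with source such that
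$u(0)=\gamma'$,
\begin{gather}
\delta\le u\le1-\delta\;,\qquad|r|\le C\alpha\;,\qquad
\mc A_\epsilon(u,F)+\epsilon\|\nabla u\|_2^2\le C\;,\label{b1}\\
\|\partial_xu\|_1\le C/\alpha\;,\label{b2}\\
\Lambda_\epsilon\le\Phi(u,\chi(u))-\mc A_\epsilon(u,F)
+K_0T\big(\alpha T+\|\gamma-\gamma'\|_1\big)\;.\label{b3}
\end{gather}
\end{theorem}

The path will be the solution of a control problem in which particles are also
created and removed at rate $\alpha$. A \emph{control} consists of a bounded
vector field $b$ and two functions $k_\pm$ bounded away from $0$ and $\infty$.
Its state is the unique weak solution, with values in $[0,1]$ and
$\nabla u\in L^2$, of
\begin{equation}\label{state}
\partial_tu+\partial_x\chi(u)=\epsilon\Delta u-2\epsilon\dv(\chi(u)b)
+\alpha[(1-u)k_+-uk_-]\;,\qquad u(0)=\gamma'\;.
\end{equation}
With $\ell(k)=k\log k-k+1\ge0$, its gain is
\[
\mc G=\Phi(u,\chi(u))-\int\Big\{\epsilon\chi(u)|b|^2
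+\alpha\big[(1-u)\ell(k_+)+u\,\ell(k_-)\big]\Big\}\;.
\]

We first show that a source can be removed without increasing the action. The
$L^1$ contraction for a fixed control $F/\sqrt{\chi(u)}$, which we use for this
purpose, is familiar from the theory of skeleton equations \cite{FG}.

\begin{lemma}\label{remove}
Let $(v,F,r)$ be a path with source, let $\gamma':\bb T^d\to[0,1]$ be
measurable, and let $\alpha\ge0$. There is a bounded $b$ such that the solution
of \eqref{state} with $k_\pm=1$ satisfies
\[
\epsilon\int\chi(u)|b|^2\le\mc A_\epsilon(v,F)\;,\qquad
\sup_t\|u(t)-v(t)\|_1\le\|\gamma'-v(0)\|_1+\|r\|_1+\alpha T\;.
\]
\end{lemma}

\begin{proof}
Choose $\sigma\in C_c^\infty((0,1))$ with $0\le\sigma\le\sqrt\chi$ and
$\sigma=\sqrt\chi$ on the range of $v$. Set $f=F/\sqrt{\chi(v)}$, and let $u$
solve
\[
\partial_tu+\partial_x\chi(u)=\epsilon\Delta u-\dv(\sigma(u)f)+\alpha(1-2u)\;,
\qquad u(0)=\gamma'\;.
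\]
This is \eqref{state} for the bounded field $b=\sigma(u)f/(2\epsilon\chi(u))$,
and $\epsilon\chi(u)|b|^2\le|f|^2/4\epsilon$. The function $v$ solves the same
equation with the last term replaced by $r$. Kato's inequality for $|u-v|$
gives the second bound.
\end{proof}

From now on $\gamma'$ is smooth with values in $(0,1)$, and
$\epsilon,\alpha\in(0,1]$. We abbreviate $\chi(u)$ and $\chi'(u)=1-2u$ to
$\chi$ and $\chi'$.

\begin{lemma}\label{el}
The gain attains its maximum at a control of the form $b=\nabla p$,
$k_\pm=e^{\pm p}$. The functions $u$ and $p$ are smooth, $0<u<1$,
$|p|\le K_0T$, and
\begin{equation}\label{p}
-\partial_tp=H+\chi'(\partial_xp+G)+\epsilon\Delta p
+\epsilon\chi'|\nabla p|^2-2\alpha\sinh p\;,\qquad p(T)=0\;.
\end{equation}
\end{lemma}

\begin{proof}
Restrict first to the controls with $|b|\le M$ and $M^{-1}\le k_\pm\le M$. They
form a weakly compact set, and their states are precompact in $L^2$ by the
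energy estimate. The state equation is affine in the control and the cost is
convex in it, so a maximizer exists. The strong maximum principle, applied to
$u$ and to $1-u$, gives $0<u<1$.

Let $p$ solve the linear equation with bounded coefficients
\begin{align*}
-\partial_tp&=H+\chi'(\partial_xp+G)+\epsilon\Delta p
+\epsilon\chi'(2b\cdot\nabla p-|b|^2)\\
&\quad+\alpha\big[(-pk_--\ell(k_-))-(pk_+-\ell(k_+))\big]\;,\qquad p(T)=0\;.
\end{align*}
It belongs to $W^{2,1}_m$ for all finite $m$, so $\nabla p$ is bounded. A change
of order $h$ of the control in $L^\infty$ changes the state by $O(h)$ in $L^2$.
Testing the difference of the two state equations with $p$, we find that the
first variation of the gain in the direction $(\dot b,\dot k_+,\dot k_-)$ is
\[
\int\Big\{2\epsilon\chi\,(\nabla p-b)\cdot\dot b
+\alpha(1-u)(p-\log k_+)\dot k_++\alpha u(-p-\log k_-)\dot k_-\Big\}\;.
\]
Hence $b$ is the projection of $\nabla p$ on the ball of radius $M$, and
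$k_\pm$ is the projection of $e^{\pm p}$ on $[M^{-1},M]$. In particular
\[
0\le2b\cdot\nabla p-|b|^2\le\min\{|\nabla p|^2,2M|\nabla p|\}\;.
\]
Moreover, the last bracket in the equation for $p$ equals $j(-p)-j(p)$, where
$j(p)=\max\{pk-\ell(k):M^{-1}\le k\le M\}$ is increasing. The maximum principle
now gives $|p|\le K_0T$.

For $M\ge e^{K_0T}$ we thus have $k_\pm=e^{\pm p}$ and
$|\partial_tp+\epsilon\Delta p|\le C(1+|\nabla p|^2)$, with $C$ independent of
$M$. A bounded solution of such an inequality with zero final datum has its
gradient bounded in terms of $\epsilon,C,T$ and $\|p\|_\infty$ only
\cite[Ch.~V]{LSU}. There is therefore $M_0$ such that, for all $M\ge M_0$, the
maximizer has $b=\nabla p$ and is admissible for $M_0$. It is then a maximizer
among all controls, and \eqref{p} holds. Smoothness follows by the usual
parabolic bootstrap in \eqref{state} and \eqref{p}.
\end{proof}

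For this maximizer define the second momentum $q=s'(u)-p$, and set
\[
D=\dv\big(\chi(\nabla q-\nabla p)\big)\;.
\]
We have $\nabla u=\chi(\nabla p+\nabla q)$, $u^{-1}=1+e^{-p-q}$ and
$(1-u)^{-1}=1+e^{p+q}$. Equation \eqref{state} therefore reads
\begin{equation}\label{u}
\partial_tu+\partial_x\chi=\epsilon D+2\alpha\chi\,(\sinh p-\sinh q)\;.
\end{equation}
Dividing by $\chi$ and adding \eqref{p}, we obtain
\begin{equation}\label{q}
\partial_tq=H-\chi'(\partial_xq-G)+\epsilon\Delta q
+\epsilon\chi'|\nabla q|^2-2\alpha\sinh q\;.
\end{equation}

\begin{lemma}\label{kato}
With a constant $C$ depending only on $T,H,G,\gamma'$,
\[
|q|\le C\;,\qquad\epsilon\int\chi\,(|\nabla p|^2+|\nabla q|^2)\le C\;,
\qquad\alpha\int|\partial_xu|\le C\;.
\]
\end{lemma}

\begin{proof}
The maximum principle for \eqref{q} gives
$|q|\le\|s'(\gamma')\|_\infty+2K_0T$. Comparison with the control $b=0$,
$k_\pm=1$ gives $\epsilon\int\chi|\nabla p|^2\le2K_0T$. Multiplying \eqref{u}
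by $s'(u)=p+q$ we get
\[
\frac d{dt}\int_{\bb T^d}s(u)
=\epsilon\int_{\bb T^d}\chi\,(|\nabla p|^2-|\nabla q|^2)+O(1)\;,
\]
and the second bound follows.

For the third one, set $a=\partial_xq-G$ and $\bar a=-\partial_xp-G$, so that
$\partial_xu=\chi(a-\bar a)$. Introduce the operators
\begin{align*}
\mc P_1(A,B)&=\partial_tA+\partial_x(\chi'A)-\epsilon\Delta A
-2\epsilon\chi'\nabla q\cdot\nabla A\\
&\qquad+2\epsilon\chi|\nabla q|^2(A-B)+2\alpha A\cosh q\;,\\
\mc P_2(A,B)&=-\partial_tB-\partial_x(\chi'B)-\epsilon\Delta B
-2\epsilon\chi'\nabla p\cdot\nabla B\\
&\qquad+2\epsilon\chi|\nabla p|^2(B-A)+2\alpha B\cosh p\;.
\end{align*}
Differentiate \eqref{q} and \eqref{p} in $x$, and use
$\partial_x\chi'=-2\chi(a-\bar a)$. This gives $\mc P_i(a,\bar a)=S_i$, where
\begin{align*}
S_1&=\partial_xH-\partial_tG+\epsilon\Delta G
+2\epsilon\chi'\nabla q\cdot\nabla G-2\alpha G\cosh q\;,\\
S_2&=\partial_tG-\partial_xH+\epsilon\Delta G
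+2\epsilon\chi'\nabla p\cdot\nabla G-2\alpha G\cosh p\;.
\end{align*}
By the first two bounds, $\int\chi(|S_1|+|S_2|)\le C$. The coefficient of $B$
in $\mc P_1$ and that of $A$ in $\mc P_2$ are nonpositive. Kato's inequality
therefore gives, in the sense of distributions,
\begin{equation}\label{k}
\mc P_i(|a|,|\bar a|)\le|S_i|\;,\qquad i=1,2\;.
\end{equation}

We claim that for all $A,B$,
\begin{equation}\label{id}
\int_{\bb T^d}\chi\,(\mc P_1+\mc P_2)(A,B)
=\frac d{dt}\int_{\bb T^d}\chi\,(A-B)
+2\alpha\int_{\bb T^d}\chi\,(A\cosh p+B\cosh q)\;.
\end{equation}
Since $\chi'=-\tanh\frac{p+q}2$, we have
$\chi'(\sinh p-\sinh q)=\cosh q-\cosh p$. Multiplying \eqref{u} by $\chi'$
thus yields
\[
W:=\partial_t\chi+\chi'\partial_x\chi
=\epsilon\chi'D+2\alpha\chi\,(\cosh q-\cosh p)\;.
\]
Since $\nabla\chi=\chi\chi'(\nabla p+\nabla q)$ and
$\nabla\chi'=-2\chi(\nabla p+\nabla q)$, we also have
\begin{align*}
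\Delta\chi-2\dv(\chi\chi'\nabla q)+2\chi^2(|\nabla p|^2-|\nabla q|^2)
&=-\chi'D\;,\\
\Delta\chi-2\dv(\chi\chi'\nabla p)+2\chi^2(|\nabla q|^2-|\nabla p|^2)
&=\chi'D\;.
\end{align*}
Now integrate by parts on the left side of \eqref{id}, and set aside the total
time derivative. The coefficient of $A$ is
$-W+\epsilon\chi'D+2\alpha\chi\cosh q=2\alpha\chi\cosh p$. The coefficient of
$B$ is $W-\epsilon\chi'D+2\alpha\chi\cosh p=2\alpha\chi\cosh q$. This proves
\eqref{id}.

Test \eqref{k} with the smooth positive function $\chi$. By \eqref{id},
\[
2\alpha\int\chi\,(|a|+|\bar a|)\le C
+\int_{\bb T^d}\chi\,(|a|-|\bar a|)\Big|_{t=0}
+\int_{\bb T^d}\chi\,(|\bar a|-|a|)\Big|_{t=T}\;.
\]
At $t=0$ we have $\chi(|a|-|\bar a|)\le|\partial_x\gamma'|$, and at $t=T$ we
have $\bar a=-G$. Since $|\partial_xu|\le\chi(|a|+|\bar a|)$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{bv}]
Take the maximizer $u$, with $F=2\epsilon\chi\nabla p$ and with $r$ equal to
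the last term of \eqref{u}. Since $s'(u)=p+q$, Lemmata \ref{el} and \ref{kato}
give \eqref{b1} and \eqref{b2}. Moreover
$\max\mc G\le\Phi(u,\chi(u))-\mc A_\epsilon(u,F)$.

To prove \eqref{b3}, let $(v,F')$ satisfy the equation in \eqref{i1} with
$v(0)=\gamma$, $\nabla v\in L^2$ and finite action. Replace it by
$(\tau+(1-2\tau)v,(1-2\tau)F')$. By the concavity of $\chi$ this does not
increase the action, and it creates a source bounded by $C\tau|\partial_xv|$.
Next mollify in space. As $\nabla v\in L^2$, the source created by the
nonlinear term tends to zero in $L^1$ with the mollification scale. Finally
extend the result as a constant in time outside $[0,T]$, with $F'=0$ there, and
mollify in time. We obtain paths with source $(v_k,F_k,r_k)$ such that
$v_k\to v$, $v_k(0)\to\gamma$ and $r_k\to0$ in $L^1$, and
$\varlimsup\mc A_\epsilon(v_k,F_k)\le\mc A_\epsilon(v,F')$. By
Lemma~\ref{remove},
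\[
\max\mc G\ge\Phi(v,\chi(v))-\mc A_\epsilon(v,F')
-K_0T\big(\alpha T+\|\gamma-\gamma'\|_1\big)\;.
\]
Taking the supremum over $(v,F')$ concludes the proof.
\end{proof}

\section{Shocks and transverse layers}\label{s4}

In this section $\nabla$, $\dv$ and $\Delta$ act on $\theta$ only. Fix $L>2$,
let $\Omega=(0,T)\times\bb T\times(0,L)^n$, and let $\Omega_b$ be the open
subset on which $\theta$ is at distance less than one from the boundary of
$(0,L)^n$. We consider $u:\Omega\to[\delta,1-\delta]$, a vector field $F$, a
bounded function $r$ and a finite measure $\nu$, subject to the following
conditions.
\begin{enumerate}
\item[(a)] The measure $\mu=|\partial_xu|$ is finite, and
$\nabla u,F\in L^2(\Omega)$.
\item[(b)] With $J=F-\nabla u$, we have
$\partial_tu+\partial_x\chi(u)+\dv J=r$ and $u(0)=g$ in the weak sense, where
$g=g(x)$ is Lipschitz.
\item[(c)] We have $\nu\ge|F|^2/4\chi(u)$ and
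$\partial_ts(u)+\partial_x\psi(u)+\dv(s'(u)J)\le\nu+s'(u)r$.
\end{enumerate}
The measure $\nu$ will be the limit of the action densities. Set
\[
\mc B=\mu(\Omega_b)+\int_{\Omega_b}\big(1+|\nabla u|^2+|F|^2\big)\;.
\]

\begin{proposition}\label{conv}
Assume {\rm(a)--(c)}. For every $\tau>0$ there is a cell $\Xi$ of period $L$,
with density $U$, such that
\begin{gather*}
L^n\mc A(\Xi)\le\nu(\Omega)+C\mc B+\tau\;,\qquad
L^n\mc R(\Xi|g)\le\|r\|_{L^1(\Omega)}+C\mc B+\tau\;,\\
\|U-u\|_{L^1(\Omega)}\le C\mc B+\tau\;.
\end{gather*}
The constant $C$ depends only on $\delta$, $T$ and $d$.
\end{proposition}

Write $z=(t,\theta)$. For almost every $z$ the function $u(t,\cdot,\theta)$ has
bounded variation. If $\mu_z$ is its variation measure, then
$\mu=\mu_z(dx)\,dz$ \cite[\S3.11]{AFP}. Let $\mu^j$ be the part of $\mu$ formed
by the atoms of the measures $\mu_z$. Denote by $u^\pm$ the one-sided limits of
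$u$ in $x$.

Given $P=(t,x,\theta)$ and $h>0$, consider the map
\[
(t',x',\theta')\mapsto(t+h^2t',\,x+h^2x',\,\theta+h\theta')\;,
\]
and let $Q_h(P)$ be the image of $Q=(-1,1)^{n+2}$. Let $u^h,F^h,J^h,r^h$ be the
compositions of $u,hF,hJ,h^2r$ with this map. Let $\mu^h,\nu^h$ be the
pull-backs of $\mu,\nu$ multiplied by $h^{-n-2}$. These objects satisfy the
equation in (b) and the inequalities in (c), and $\mu^h=|\partial_xu^h|$. The
action and the total mass of a source scale by the same factor $h^{-n-2}$.

\begin{lemma}\label{blow}
For almost every $z$ and every $x$ the following holds. Let $c=1-u^+-u^-$, and
let $Z$ be equal to $u^-$ for $x'<ct'$ and to $u^+$ for $x'>ct'$. As $h\to0$,
\[
u^h\to Z\ \text{ in }L^1_{\rm loc}\;,\qquad
\nabla u^h,\,F^h\to0\ \text{ in }L^2_{\rm loc}\;.
\]
Moreover $\mu^h$ and $(\mu^j)^h$ both converge vaguely to $|\partial_xZ|$.
\end{lemma}

\begin{proof}
For an open interval $I\subset\bb T$ set
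\[
e_z(I)=\int_I(|\nabla u|^2+|F|^2)\,dx\;,\qquad
\mu'_z(I)=\min_{x\in I}\mu_z(I\setminus\{x\})\;.
\]
We choose $z$ to be a Lebesgue point, with respect to parabolic cubes, of
$e_z(I)$, $\mu_z(I)$ and $\mu'_z(I)$ for all $I$ with rational endpoints. For
almost every $t$ the map $\theta\mapsto u(t,\cdot,\theta)$ is an $H^1$ function
with values in $L^2(\bb T)$, so it is almost everywhere differentiable in the
mean (the proof in \cite[\S6.1]{EG} applies to Hilbert valued maps). We may
thus also assume that, for all $R$,
\begin{equation}\label{cz}
\int_{|\xi|<R}\big\|u(t,\cdot,\theta+h\xi)-u(t,\cdot,\theta)
-h\xi\cdot\nabla u(t,\cdot,\theta)\big\|_{L^2(\bb T)}\,d\xi=o(h)\;.
\end{equation}

Fix $x$ and set $m=|u^+-u^-|$. As $I$ shrinks to $x$, we have $e_z(I)\to0$,
$\mu'_z(I)\to0$ and $\mu_z(I)\to m$. By the choice of $z$, these three limits
have the following consequences as $h\to0$. First, $\nabla u^h$ and $F^h$ tend
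to zero in $L^2_{\rm loc}$. Second, on each bounded interval, the variation of
$u^h(t',\cdot,\theta')$ outside one point tends to zero in
$L^1_{\rm loc}(dz')$; in particular $\mu^h-(\mu^j)^h\to0$. Third, the marginal
in $z'$ of every vague limit point of $\mu^h$ is at most $m\,dz'$.

The equation bounds $\partial_tu^h$ in $L^2_{\rm loc}H^{-1}_{\rm loc}$. Hence
$u^h$ is weakly equicontinuous in time, and it is precompact in $L^1_{\rm loc}$
by the Aubin--Lions lemma \cite{Si}. A limit point $v$ does not depend on
$\theta'$, and it solves $\partial_tv+\partial_x\chi(v)=0$ on $\bb R^2$. For
almost every $t'$, the function $v(t',\cdot)$ has variation at most $m$ and is
constant apart from at most one jump.

The norm of $\nabla u(t,\cdot,\theta)$ in $L^2(x-Rh^2,x+Rh^2)$ vanishes as
$h\to0$. By \eqref{cz} and the Cauchy--Schwarz inequality,
$u^h(0,x',\theta')-u^h(0,x',0)$ therefore tends to zero in $L^1_{\rm loc}$.
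Thus $v(0)=Z(0)$. The bound on the variation gives
$\|v(t')-v(0)\|_{L^1(\bb R)}\le m|t'|$, so $v(t',\cdot)$ is a step from $u^-$
to $u^+$. If $m>0$, conservation of mass puts the step at $ct'$. Hence $v=Z$.

Finally, a vague limit point of $\mu^h$ dominates $|\partial_xZ|$, whose
marginal is $m\,dz'$. The two measures therefore coincide.
\end{proof}

We shall glue $u$ to smooth functions. Write
$R(u,J)=\partial_tu+\partial_x\chi(u)+\dv J$. Given smooth $V$, $J_V$ and a
smooth $\phi$ with values in $[0,1]$, set
\[
\tilde u=\phi V+(1-\phi)u\;,\qquad\tilde J=\phi J_V+(1-\phi)J\;,\qquad
\tilde F=\tilde J+\nabla\tilde u\;.
\]
Since $\chi(\tilde u)=\phi\chi(V)+(1-\phi)\chi(u)+\phi(1-\phi)(V-u)^2$, we have
\begin{align}
R(\tilde u,\tilde J)&=\phi R(V,J_V)+(1-\phi)R(u,J)+(V-u)\partial_t\phi
+(\chi(V)-\chi(u))\partial_x\phi\notag\\
&\quad+(J_V-J)\cdot\nabla\phi+\partial_x\big[\phi(1-\phi)(V-u)^2\big]\;,
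\label{g1}\\
\tilde F&=\phi(J_V+\nabla V)+(1-\phi)F+(V-u)\nabla\phi\;.\label{g2}
\end{align}

\begin{lemma}\label{box}
Let $\tau\in(0,1)$. For $\mu^j$-almost every $P$ and all small $h$, there is
such a gluing, with $\phi$ compactly supported in $Q_h=Q_h(P)$ and with
$\delta\le V\le1-\delta$, for which
\begin{gather*}
\int_{Q_h}\frac{|\tilde F|^2}{4\chi(\tilde u)}\le\nu(Q_h)+\tau\mu^j(Q_h)\;,\\
\big|R(\tilde u,\tilde J)-(1-\phi)r\big|(Q_h)+\int_{Q_h}(1-\phi)\,d\mu^j+|Q_h|
\le C\tau\mu^j(Q_h)\;.
\end{gather*}
Here $C$ depends only on $d$.
\end{lemma}

\begin{proof}
Let $P$ be as in Lemma~\ref{blow}, with $m=|u^+-u^-|>0$. Since $|c|<1$, we have
$h^{-n-2}\mu^j(Q_h)\to2^{n+1}m$. The volume $|Q_h|$ is of order $h^{n+4}$, so it
is negligible. We work in the rescaled variables and drop the primes.

Let $\varsigma$ be the sign of $u^+-u^-$. Set $\Psi=0$ if $\varsigma=1$, and
\[
\Psi=\int_{u^+}^{u^-}\frac{(u^--v)(v-u^+)}{\chi(v)}\,dv
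\qquad\text{if }\varsigma=-1\;.
\]
In the second case, an integration by parts shows that
$\partial_ts(Z)+\partial_x\psi(Z)=\Psi\,\delta_0(x-ct)$. Letting $h\to0$ in the
rescaled inequality (c), we obtain in both cases
\begin{equation}\label{low}
\varliminf_{h\to0}\nu^h(Q)\ge2^{n+1}\Psi\;.
\end{equation}

Let $Y$ be a solution of $Y'=\varsigma(Y-u^-)(u^+-Y)$ with
$Y(\pm\infty)=u^\pm$. For $\kappa>0$ define the tilted layer
\[
V(t,x,\theta)=Y\Big(\frac{x-ct+\kappa\theta_1}{\kappa^2}\Big)\;,\qquad
J_V=-\varsigma\nabla V\;.
\]
Since $\chi(Y)-cY=\varsigma Y'+u^+u^-$, we have
$\partial_tV+\partial_x\chi(V)=\varsigma\Delta V$, that is, $R(V,J_V)=0$.
Moreover
\begin{equation}\label{layer}
\int_{\bb R}\frac{|J_V+\nabla V|^2}{4\chi(V)}\,dx
=\frac{(1-\varsigma)^2}4\int_{\bb R}\frac{(Y')^2}{\chi(Y)}=\Psi\;,\qquad
\int_{\bb R}|J_V|\,dx=\kappa m\;.
\end{equation}
As $\kappa\to0$, we have $V\to Z$ in $L^1_{\rm loc}$ and
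$|\partial_xV|\to|\partial_xZ|$ vaguely.

Fix $\phi\in C_c^\infty(Q)$ equal to one on $Q'=(1-\tau)Q$, and let
$h,\kappa\to0$. By Lemma~\ref{blow} and \eqref{layer}, all the terms of
\eqref{g1} which contain a derivative of $\phi$ tend to zero in $L^1$. What
remains of the last term is bounded by $\mu^h+|\partial_xV|$ on $Q\setminus Q'$.
In the limit this has mass at most
$2|\partial_xZ|(\overline Q\setminus Q')\le C\tau m$. The same bound holds for
$\int_Q(1-\phi)\,d\mu^h$. This proves the second inequality.

The last two terms of \eqref{g2} tend to zero in $L^2(Q)$, and
$\chi(\tilde u)\ge\max\{\phi\chi(V),\chi(\delta)\}$. By \eqref{layer}, the
action of $(\tilde u,\tilde F)$ in $Q$ is then at most $2^{n+1}\Psi+o(1)$.
Together with \eqref{low} this proves the first inequality.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{conv}]
The proof has three steps.

\smallskip\noindent{\sl The shocks.}
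The sets $Q_h(P)$ are the balls of the metric
$\max\{|t|^{1/2},|x|^{1/2},|\theta|_\infty\}$. At $\mu^j$-almost every point,
$h^{-n-2}\mu^j(Q_h)$ has a positive finite limit, so the Vitali covering
theorem holds for $\mu^j$ \cite[2.8.17]{Fe}. We can thus find finitely many
disjoint boxes as in Lemma~\ref{box}, contained in $\Omega\setminus\Omega_b$,
which cover this set up to $\mu^j$-measure $\tau\mu(\Omega)$. We perform the
gluing in each of them.

\smallskip\noindent{\sl The boundary.}
We glue with $V=1/2$ and $J_V=0$. The cutoff depends only on $\theta$, equals
one near the boundary of $(0,L)^n$, is supported in $\Omega_b$ and has a
gradient bounded by a constant. By \eqref{g1} and \eqref{g2}, this adds at most
$C\mc B$ to the mass of the source and to the action.

Call $(\tilde u,\tilde J,\tilde F)$ the outcome of the two steps, extended
periodically in $\theta$, and set $\mc E=C\mc B+C\tau\mu(\Omega)$. On $\Omega$
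we have
\[
\int\frac{|\tilde F|^2}{4\chi(\tilde u)}\le\nu(\Omega)+\mc E\;,\qquad
|R(\tilde u,\tilde J)|(\Omega)\le\|r\|_1+\mc E\;,\qquad
\|\tilde u-u\|_1\le\mc E\;.
\]
The jump part of $|\partial_x\tilde u|$ has mass at most $\mc E$. The initial
value of $\tilde u$ is Lipschitz and lies within $C\mc B$ of $g$ in $L^1$. We
extend $\tilde u$ by this value to $t<0$, with $\tilde J=0$; the source is
bounded there.

\smallskip\noindent{\sl Mollification.}
Let $\rho_h$ be a mollifier with parabolic scaling supported in $Q_h(0)$, and
let $\bar u=\rho_h*\tilde u$. We take as cell the pair
$(\bar u,\rho_h*\tilde F)$, delayed in time by $2h^2$. As $h\to0$, its density
and its initial value converge in $L^1$ to those of $\tilde u$. Its action
converges as well, because $\chi(\tilde u)\ge\chi(\delta)$.

It remains to bound the source. Let $u^\star$ be the mean of the two one-sided
limits of $\tilde u$ in $x$, so that
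$\partial_x(\tilde u^2)=2u^\star\partial_x\tilde u$. Then
$R(\bar u,\rho_h*\tilde J)-\rho_h*R(\tilde u,\tilde J)$ equals
\[
\partial_x\big(\rho_h*\tilde u^2-\bar u^2\big)(P)
=2\int\rho_h(P-P')\,\big[u^\star(P')-\bar u(P)\big]\,\partial_x\tilde u(dP')\;.
\]
The $L^1$ norm of this function is at most
\[
C\int|\partial_x\tilde u|(dP')\;\frac1{|Q_{2h}|}\int_{Q_{2h}(P')}
|\tilde u-u^\star(P')|\;.
\]
For $t>0$, $\tilde u$ is an affine function of $u$ with smooth coefficients. By
Lemma~\ref{blow}, for almost every $z$ the inner average therefore tends to
zero at every $x$ where $u$ does not jump. By dominated convergence, the upper
limit of the last display is at most $C\mc E$. Since $\tau$ is arbitrary, the
proposition follows.
\end{proof}

\section{The asymmetric limit}\label{s5}

In this section we prove Theorems \ref{main} and \ref{prop}. To \emph{cut off}
a cell outside a box of $\bb R^n$ means to replace $(U,F)$ by
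$(\frac12+\phi(U-\frac12),\phi F)$. Here $\phi(\theta)$ vanishes near the faces
of the box, equals one at distance at least one from them, and has bounded
derivatives. For a given cell, the densities of action and of defect remain
bounded in the transition layer.

\begin{lemma}\label{convex}
For every $g$, the functional $\mc F(\cdot|g)$ is convex.
\end{lemma}

\begin{proof}
Take two cells and $\beta\in(0,1)$. Divide $(0,L)^n$ into two boxes with volume
fractions $\beta$ and $1-\beta$. Put one cell in each box, cut them off, and
extend periodically. As $L\to\infty$, the mean, the action and the defect of
the new cell converge to the corresponding convex combinations.
\end{proof}

For continuous $H,G$ on $[0,T]\times\bb T$, let $\Phi$ be defined on $\mc X_1$
as in Section~\ref{s3}, and set
\begin{align*}
\lambda(g;H,G)&=\sup_{\mc X_1}\big\{\Phi-\mc F(\cdot|g)\big\}\;,\\
\lambda_K(g;H,G)&=\sup_\Xi\big\{\Phi(\overline\Xi)-\mc A(\Xi)
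-K\mc R(\Xi|g)\big\}\;.
\end{align*}
The function $\lambda_K$ is continuous, and it decreases to $\lambda$ as
$K\to\infty$. Indeed $\lambda_K\ge\lambda$. If $\lambda_K$ stays bounded below,
then almost optimal cells have $\mc R\to0$, and their means have a limit point
in $\mc X_1$.

\begin{proposition}\label{upper}
For all smooth $H,G$ on $[0,T]\times\bb T^d$,
\[
\varlimsup_{\epsilon\to0}\Lambda_\epsilon\le
\int_{\bb T^n}\lambda(\gamma^y;H^y,G^y)\,dy\;.
\]
\end{proposition}

\begin{proof}
Fix a sequence $\epsilon\to0$, a smooth $\gamma':\bb T^d\to(0,1)$, and numbers
$K,L>2$ and $\alpha,\beta\in(0,1)$. Take the paths given by Theorem~\ref{bv}.
For $y\in\bb T^n$, let $u_\epsilon$, $\sqrt\epsilon F_\epsilon$ and $r_\epsilon$
be their components evaluated at $(t,x,y+\sqrt\epsilon\,\theta)$, seen as
functions on $\Omega$. Write $F_\epsilon=(F^1_\epsilon,F^\perp_\epsilon)$, and
set
\[
J^1_\epsilon=F^1_\epsilon-\sqrt\epsilon\,\partial_xu_\epsilon\;,\qquad
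J_\epsilon=F^\perp_\epsilon-\nabla_\theta u_\epsilon\;.
\]
Equation \eqref{src} becomes
\begin{equation}\label{cell}
\partial_tu_\epsilon+\partial_x\big[\chi(u_\epsilon)
+\sqrt\epsilon J^1_\epsilon\big]+\dv_\theta J_\epsilon=r_\epsilon\;.
\end{equation}
Multiplying by $s'(u_\epsilon)$ and using $\xi\cdot(F-\xi)\le|F|^2/4$, we get
\begin{equation}\label{ent}
\partial_ts(u_\epsilon)+\partial_x\big[\psi(u_\epsilon)
+\sqrt\epsilon\,s'(u_\epsilon)J^1_\epsilon\big]
+\dv_\theta\big(s'(u_\epsilon)J_\epsilon\big)
\le\frac{|F_\epsilon|^2}{4\chi(u_\epsilon)}+s'(u_\epsilon)r_\epsilon\;.
\end{equation}

Let $e_\epsilon=1+|\partial_xu_\epsilon|+\epsilon|\partial_xu_\epsilon|^2
+|\nabla_\theta u_\epsilon|^2+|F_\epsilon|^2$, and define
\begin{gather*}
\Gamma_\epsilon(y)=\frac1{L^n}\int_\Omega\Big\{H^yu_\epsilon
+G^y\chi(u_\epsilon)-\frac{|F_\epsilon|^2}{4\chi(u_\epsilon)}\Big\}\;,\\
M_\epsilon(y)=\frac1{L^n}\int_\Omega e_\epsilon\;,\qquad
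B_\epsilon(y)=\frac1{L^n}\int_{\Omega_b}e_\epsilon\;.
\end{gather*}
By Theorem~\ref{bv}, Fubini's theorem and the continuity of $H$ and $G$,
\begin{equation}\label{avg}
\begin{gathered}
\int M_\epsilon\,dy\le\frac C\alpha\;,\qquad
\int B_\epsilon\,dy\le\frac C{\alpha L}\;,\\
\Lambda_\epsilon\le\int\Gamma_\epsilon\,dy
+K_0T\big(\alpha T+\|\gamma-\gamma'\|_1\big)+o(1)\;.
\end{gathered}
\end{equation}
Here $C$ does not depend on $\epsilon,\alpha,\beta,K,L$.

We claim that there is $C_1$, independent of $\alpha,\beta,L$, such that for
every $y$,
\begin{equation}\label{claim}
\varlimsup_{\epsilon\to0}\big(\Gamma_\epsilon-C_1B_\epsilon
-\beta M_\epsilon\big)(y)\le\lambda_K(\gamma^y;H^y,G^y)
+K\big(C\alpha+\|\gamma^y-\gamma'^y\|_1\big)\;.
\end{equation}
We may assume that the left side is finite and is a limit. Since
$\Gamma_\epsilon\le K_0T$, the sequence $M_\epsilon(y)$ is then bounded. By
\eqref{cell} and the Aubin--Lions lemma, $u_\epsilon$ converges in
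$L^1(\Omega)$ to some $u$ along a subsequence. We may also assume that
$F_\epsilon^\perp\to F$ and $r_\epsilon\to r$ weakly, that
$|F_\epsilon|^2/4\chi(u_\epsilon)\to\nu$ vaguely in $\Omega$, and that
$\Gamma_\epsilon(y)$ and $B_\epsilon(y)$ converge.

By \eqref{cell}, \eqref{ent} and lower semicontinuity, the limit satisfies
conditions (a)--(c) of Section~\ref{s4} with $g=\gamma'^y$. Moreover
$|r|\le C\alpha$, $\mc B\le L^n\lim B_\epsilon(y)$, and
\[
L^n\lim\Gamma_\epsilon(y)\le\int_\Omega\big\{H^yu+G^y\chi(u)\big\}
-\nu(\Omega)\;.
\]
We insert the cell given by Proposition~\ref{conv} in the definition of
$\lambda_K$ and let $\tau\to0$. This proves \eqref{claim}.

The expression on the left of \eqref{claim} is bounded above. Fatou's lemma and
\eqref{avg} therefore give
\[
\varlimsup_{\epsilon\to0}\Lambda_\epsilon\le
\int\lambda_K(\gamma^y;H^y,G^y)\,dy
+(K+K_0T)\big(C\alpha+\|\gamma-\gamma'\|_1\big)
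+\frac{CC_1}{\alpha L}+\frac{C\beta}\alpha\;.
\]
To conclude we let, in this order, $\beta\to0$, $L\to\infty$, $\alpha\to0$,
$\gamma'\to\gamma$ in $L^1$, and $K\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}: $\Gamma$-liminf inequality]
For $H=G=0$ we have $\Lambda_\epsilon=0$. Proposition~\ref{upper}, applied to a
profile independent of $y$, then shows that
\begin{equation}\label{zero}
\min\mc F(\cdot|g)=0\qquad\text{for every }g\;.
\end{equation}
Hence $\lambda(g;\cdot,\cdot)$ vanishes at the origin and is Lipschitz for the
uniform norm, uniformly in $g$.

Let $(u_\epsilon,w_\epsilon)\to(u,w)$. Since
$\mc I_\epsilon\ge\Phi-\Lambda_\epsilon$, Proposition~\ref{upper} gives
\[
\varliminf_{\epsilon\to0}\mc I_\epsilon(u_\epsilon,w_\epsilon)\ge
\int_{\bb T^n}\Big\{\int(H^yu^y+G^yw^y)-\lambda(\gamma^y;H^y,G^y)\Big\}\,dy
\]
for all smooth $H,G$. By dominated convergence, the inequality extends to the
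case in which $y\mapsto(H^y,G^y)$ is measurable and takes finitely many values.

By Lemma~\ref{convex} and the Fenchel--Moreau theorem, the supremum of the
expression in braces over a fixed dense sequence of pairs $(H_k,G_k)$ is
$\mc F(u^y,w^y|\gamma^y)$. Take $(H_1,G_1)=(0,0)$, and choose at each $y$ the
best of the first $k$ pairs. As $k\to\infty$, monotone convergence gives the
lower bound $\mc I(u,w)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}: $\Gamma$-limsup inequality]
Assume that $\mc I(u,w)<\infty$, and fix $\tau>0$. For almost every $y$ there
is a cell such that
\[
\mc A(\Xi)<\mc F(u^y,w^y|\gamma^y)+\tau\;,\qquad\mc R(\Xi|\gamma^y)<\tau\;,
\qquad\dist\big(\overline\Xi,(u^y,w^y)\big)<\tau\;.
\]
These are open conditions on the point
$(u^y,w^y,\gamma^y,\mc F(u^y,w^y|\gamma^y))$ of a separable metric space, so
countably many cells suffice. We keep finitely many of them. On the remaining
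set of $y$, whose measure is arbitrarily small, we use the constant cell
$(1/2,0)$. After approximating measurable sets by unions of cubes, we obtain a
map $y\mapsto\Xi_y$ which is constant on the cubes of a grid and satisfies
\begin{equation}\label{sel}
\begin{gathered}
\int\mc A(\Xi_y)\,dy<\mc I(u,w)+2\tau\;,\qquad
\int\mc R(\Xi_y|\gamma^y)\,dy<2\tau\;,\\
\int\dist\big(\overline\Xi_y,(u^y,w^y)\big)\,dy<2\tau\;.
\end{gathered}
\end{equation}

For each cube $S$ of the grid, let $(U,F)$ be its cell cut off outside
$S/\sqrt\epsilon$. For $y\in S$ set
\begin{equation}\label{rec}
v_\epsilon(t,x,y)=U(t,x,y/\sqrt\epsilon)\;,\qquad
F_\epsilon(t,x,y)=\sqrt\epsilon\,\big(0,F(t,x,y/\sqrt\epsilon)\big)\;.
\end{equation}
This is a path with a source $r_\epsilon$ which is bounded uniformly in
$\epsilon$. The transition layers have volume $O(\sqrt\epsilon)$, and
$\epsilon\partial_x^2v_\epsilon\to0$ uniformly. By periodic averaging,
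$(v_\epsilon,\chi(v_\epsilon))$ converges in $\mc X$ to
$y\mapsto\overline\Xi_y$, and
\begin{equation}\label{lim}
\mc A_\epsilon(v_\epsilon,F_\epsilon)\to\int\mc A(\Xi_y)\,dy\;,\qquad
\|r_\epsilon\|_1+\|v_\epsilon(0)-\gamma\|_1\to\int\mc R(\Xi_y|\gamma^y)\,dy\;.
\end{equation}
Lemma~\ref{remove}, with $\alpha=0$ and $\gamma'=\gamma$, provides for small
$\epsilon$ a path $u_\epsilon$ such that
$I_\epsilon(u_\epsilon)\le\mc I(u,w)+2\tau$ and
$\|u_\epsilon-v_\epsilon\|_1\le2T\tau$. By \eqref{sel}, the pair
$y\mapsto\overline\Xi_y$ converges to $(u,w)$ in $\mc X$ as $\tau\to0$. A
diagonal argument concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{prop}]
Let $S\in C^2([0,1])$ with $0\le S''\le s''$, and let $\psi_S'=S'\chi'$. If a
cell has source $r$, the computation which led to \eqref{ent} gives
\begin{equation}\label{S}
\partial_t\langle S(U)\rangle+\partial_x\langle\psi_S(U)\rangle
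\le\big\langle|F|^2/4\chi(U)\big\rangle+\langle S'(U)\,r\rangle\;.
\end{equation}

\smallskip\noindent{\sl Claim (i).}
Convexity is Lemma~\ref{convex}. The continuity equation follows by averaging
over $\theta$, and $w\le\chi(u)$ follows from the concavity of $\chi$. Suppose
that $\mc F(u,w|g)=0$. By \eqref{S}, a Young measure generated by an optimal
sequence in \eqref{F} satisfies all the entropy inequalities with initial datum
$g$. By DiPerna's uniqueness theorem \cite{DP,EGH}, it is the Dirac mass at the
entropy solution. The converse follows from \eqref{zero}.

\smallskip\noindent{\sl Claim (ii).}
If $\overline\Xi_k\to(u,\chi(u))$, then $\int\langle(U_k-u)^2\rangle\to0$. We
pass to the limit in \eqref{S} and let $S\to s$, which gives $\mc F\ge\mc J$.
Assume now the additional hypotheses and that $\mc J<\infty$. Regard $u$ as a
function on $\Omega$. It satisfies (a)--(c) with $F=0$, $r=0$ and
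$\nu=(\partial_ts(u)+\partial_x\psi(u))^+\otimes d\theta$. Here
$\mc B=O(L^{n-1})$, so Proposition~\ref{conv} with $L\to\infty$ gives
$\mc F\le\mc J$.

\smallskip\noindent{\sl Claim (iii).}
Let $g=1/2$ and $\mc J(u,w|g)<\infty$. Set $v=u-\frac12$ and
$V(t)=\int v^2\,dx=\int(\frac14-w)\,dx$. The primitive $f$ of $v$ with zero
mean is Lipschitz, and satisfies $|f|\le1$ and $\partial_tf=v^2-V$. The measure
$\partial_ts(u)+\partial_x\psi(u)$ has total variation at most $2\mc J+C$, with
$C$ an absolute constant. Testing it with $f$, we get
\[
\int\big\{s(u)V-v\,[v\,s(u)+\psi(u)]\big\}\le2\mc J+C\;.
\]
The function $vs+\psi$ vanishes at $v=0$, and its derivative $s-vs'$ is
nonpositive. Since $s(u)\ge2v^2$, we conclude that
\[
\mc J(u,w|g)\ge\int_0^T\Big(\int_{\bb T}\big(\tfrac14-w\big)\,dx\Big)^2dt-C\;.
\]
The right side is convex and lower semicontinuous on $\mc X_1$, so it also
bounds the envelope of $\mc J$ from below. On the other hand, the cell
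\[
U=\frac12+\frac t{4T}\cos\frac{\theta_1}{\sqrt T}\;,\qquad
F=\Big(-\frac{1+t/T}{4\sqrt T}\sin\frac{\theta_1}{\sqrt T},0,\dots,0\Big)
\]
has zero defect and action at most $1/3$. At its mean, the lower bound above
equals $T/5120-C$.
\end{proof}

\section{The asymmetric exclusion process}\label{s6}

The paths \eqref{rec} are smooth, and the field which sustains them is
transverse. They can therefore be produced by a weak perturbation of the
transverse jumps, however strong the asymmetry is. The source is removed by a
coupling, which is the microscopic counterpart of Lemma~\ref{remove}.

\begin{proof}[Proof of Theorem~\ref{asep}]
Fix $u\in\mc O$, a function $w$ with $\mc I(u,w)<\infty$, and $\tau>0$. Write
$\epsilon=\epsilon_N$, and let $(v,F,r)$ be the path \eqref{rec}. Set
$b=F/(2\epsilon\chi(v))$, so that $b_1=0$. Uniformly in $N$, the function $v$
is bounded away from $0$ and $1$, and the functions $v$, $r$ and
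$\sqrt\epsilon\,b$ have bounded derivatives of all orders in the variables
$(t,x,y/\sqrt\epsilon)$. In these variables the mesh of the lattice is at most
$(\sqrt\epsilon N)^{-1}$, which tends to zero. Write $v_i=v(t,i/N)$, and let
$\mathfrak p_t$ be the product measure with means $v_i$.

\smallskip\noindent{\sl An auxiliary process.}
Let $\bb P'$ be the law of a process $\zeta_t$ started from $\mathfrak p_0$.
Its particles jump according to \eqref{gen}. In addition, they are created at
empty sites at rate $r^+/(1-v)$ and removed at rate $r^-/v$. Let $\bb Q$ be
obtained from $\bb P'$ by multiplying the rates of the jumps from $i$ to
$i+e_k$ and back by $e^{b_k/N}$ and $e^{-b_k/N}$ respectively, with $b_k$
evaluated at $(t,i/N)$.

Let $f_t$ be the density of the law of $\zeta_t$ under $\bb Q$ with respect to
$\mathfrak p_t$, and let $\mc H(t)=\int f_t\log f_t\,d\mathfrak p_t$. We show
by Yau's method \cite{Yau} that $\sup_t\mc H(t)=o(N^d)$. Denote by $c_{ij}$ the
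jump rates under $\bb Q$, and set
\[
\omega_i=\frac{\zeta(i)-v_i}{\chi(v_i)}\;,\qquad
\mathsf j_{ij}=c_{ij}v_i(1-v_j)-c_{ji}v_j(1-v_i)\;.
\]
The bond $\{i,j\}$ contributes
$\mathsf j_{ij}[\omega_j-\omega_i+(v_j-v_i)\omega_i\omega_j]$ to the adjoint
generator in $L^2(\mathfrak p_t)$ applied to the constant one. The flips at $i$
contribute $r_i\omega_i$. Yau's inequality, in the form given in \cite{JM},
thus reads
\begin{align*}
\mc H'(t)\le-\mc D(f_t)&+\int\sum_i\Big(r_i-\partial_tv_i
-\sum_{j:|j-i|=1}\mathsf j_{ij}\Big)\omega_i\,f_t\,d\mathfrak p_t\\
&+\int\sum_{\{i,j\}}\mathsf j_{ij}(v_j-v_i)\,\omega_i\omega_j\,
f_t\,d\mathfrak p_t\;,
\end{align*}
where $\mc D$ is the Dirichlet form of $\sqrt{f_t}$ for the rates $c_{ij}$.

By \eqref{src} and Taylor's formula, the coefficients of the first sum tend to
zero uniformly. On longitudinal bonds, $\mathsf j_{ij}=O(N)$ and
$v_j-v_i=O(1/N)$. On transverse bonds the same holds with $\sqrt\epsilon N$ in
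place of $N$. The coefficients of the second sum are therefore bounded, and
they change by $o(1)$ under a unit translation.

Across each bond at least one jump rate is of order $N$ or larger. Hence
$\mc D$ is at least a multiple of $N$ times the Dirichlet form with unit rates,
and the one-block estimate \cite[Ch.~5]{KL} applies. Against $\mc D(f_t)$, it
replaces $\omega_i\omega_j$ by $(\zeta^l(i)-v_i)^2/\chi(v_i)^2$, where
$\zeta^l(i)$ is the average over a cube of side $l$ around $i$. The error is
$o(N^d)$ as $N\to\infty$ and then $l\to\infty$. The entropy inequality
\cite[Ch.~6]{KL} then gives $\mc H'\le C\mc H+o(N^d)$. Since $\mc H(0)=0$, the
claim follows.

Under $\bb Q$, sums of local functions with bounded weights thus obey the law
of large numbers of $\mathfrak p_t$. In particular, the empirical density of
$\zeta$ converges in probability to the first component of
$y\mapsto\overline\Xi_y$, and the number of flips is $N^d(\|r\|_1+o(1))$ in
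probability. Since $\ell(e^{b/N})=(1+o(1))\,b^2/2N^2$, the relative entropy on
path space satisfies
\[
N^{-d}\operatorname{Ent}(\bb Q|\bb P')=\epsilon\int\chi(v)|b|^2+o(1)
=\mc A_\epsilon(v,F)+o(1)\;.
\]

\smallskip\noindent{\sl The coupling.}
Couple $\eta$, of law $\bb P^{N,\epsilon}$, with $\zeta$, of law $\bb P'$. We
use the same Poisson clocks for the jumps, and the optimal coupling at each
site at time zero. The number of sites at which the two configurations differ
does not increase at a jump, and it increases by at most one at a flip.

Multiply the joint law by $(d\bb Q/d\bb P')(\zeta)$. This leaves the initial
law unchanged and gives $\zeta$ the law $\bb Q$. The new law $\bb Q'$ of $\eta$
satisfies
$\operatorname{Ent}(\bb Q'|\bb P^{N,\epsilon})\le\operatorname{Ent}(\bb Q|\bb P')$.
By \eqref{sel} and \eqref{lim}, with probability tending to one the two
configurations differ at no more than $2\tau N^d$ sites at all times. If $\tau$
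is small enough, it follows that $\bb Q'(\pi^N\in\mc O)\to1$. The entropy
inequality now gives
\[
\varliminf_{N\to\infty}\frac1{N^d}\log\bb P^{N,\epsilon_N}(\pi^N\in\mc O)
\ge-\mc I(u,w)-2\tau\;.
\]
It remains to let $\tau\to0$ and to optimize over $u$ and $w$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AFP} L. Ambrosio, N. Fusco, D. Pallara, \emph{Functions of bounded
variation and free discontinuity problems}. Oxford University Press, 2000.

\bibitem{BBC} J. Barr\'e, C. Bernardin, R. Chetrite, Density large deviations
for multidimensional stochastic hyperbolic conservation laws.
arXiv:1702.03769.

\bibitem{BBMN} G. Bellettini, L. Bertini, M. Mariani, M. Novaga,
$\Gamma$-entropy cost for scalar conservation laws. \emph{Arch. Ration. Mech.
Anal.} 195 (2010).

\bibitem{BM} G. Bellettini, M. Mariani, Variational convergence of
multidimensional conservation laws. \emph{Bull. Greek Math. Soc.} 57 (2010).

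\bibitem{MFT} L. Bertini, A. De Sole, D. Gabrielli, G. Jona-Lasinio, C. Landim,
Macroscopic fluctuation theory. \emph{Rev. Mod. Phys.} 87 (2015).

\bibitem{BFG} L. Bertini, A. Faggionato, D. Gabrielli, Large deviation
principles for nongradient weakly asymmetric stochastic lattice gases.
\emph{Ann. Appl. Probab.} 23 (2013).

\bibitem{BGL} L. Bertini, D. Gabrielli, C. Landim, Strong asymmetric limit of
the quasi-potential of the boundary driven weakly asymmetric exclusion process.
arXiv:0806.2296.

\bibitem{BD} T. Bodineau, B. Derrida, Current large deviations for asymmetric
exclusion processes with open boundaries. \emph{J. Stat. Phys.} 123 (2006).

\bibitem{DLS} B. Derrida, J. L. Lebowitz, E. R. Speer, Exact large deviation
functional of a stationary open driven diffusive system: the asymmetric
exclusion process. \emph{J. Stat. Phys.} 110 (2003).

\bibitem{DP} R. J. DiPerna, Measure-valued solutions to conservation laws.
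\emph{Arch. Ration. Mech. Anal.} 88 (1985).

\bibitem{EG} L. C. Evans, R. F. Gariepy, \emph{Measure theory and fine
properties of functions}. CRC Press, 1992.

\bibitem{EGH} R. Eymard, T. Gallou\"et, R. Herbin, Existence and uniqueness of
the entropy solution to a nonlinear hyperbolic equation. \emph{Chinese Ann.
Math. Ser. B} 16 (1995).

\bibitem{Fe} H. Federer, \emph{Geometric measure theory}. Springer, 1969.

\bibitem{FG} B. Fehrman, B. Gess, Non-equilibrium large deviations and
parabolic-hyperbolic PDE with irregular drift. \emph{Invent. Math.} 234 (2023).

\bibitem{FM} I. Fonseca, S. M\"uller, Quasi-convex integrands and lower
semicontinuity in $L^1$. \emph{SIAM J. Math. Anal.} 23 (1992).

\bibitem{JM} M. Jara, O. Menezes, Non-equilibrium fluctuations of interacting
particle systems. arXiv:1810.09526.

\bibitem{Je} L. Jensen, \emph{Large deviations of the asymmetric simple
exclusion process in one dimension}. Ph.D. thesis, New York University, 2000.

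\bibitem{KL} C. Kipnis, C. Landim, \emph{Scaling limits of interacting particle
systems}. Springer, 1999.

\bibitem{KOV} C. Kipnis, S. Olla, S. R. S. Varadhan, Hydrodynamics and large
deviation for simple exclusion processes. \emph{Comm. Pure Appl. Math.} 42
(1989).

\bibitem{LSU} O. A. Ladyzhenskaya, V. A. Solonnikov, N. N. Ural'tseva,
\emph{Linear and quasilinear equations of parabolic type}. Amer. Math. Soc.,
1968.

\bibitem{Po} A. Poliakovsky, On a variational approach to the method of
vanishing viscosity for conservation laws. \emph{Adv. Math. Sci. Appl.} 18
(2008).

\bibitem{QT} J. Quastel, L.-C. Tsai, Hydrodynamic large deviations of TASEP.
arXiv:2104.04444.

\bibitem{Si} J. Simon, Compact sets in the space $L^p(0,T;B)$. \emph{Ann. Mat.
Pura Appl.} 146 (1987).

\bibitem{Va} S. R. S. Varadhan, Large deviations for the asymmetric simple
exclusion process. \emph{Adv. Stud. Pure Math.} 39 (2004).

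\bibitem{Yau} H.-T. Yau, Relative entropy and hydrodynamics of Ginzburg--Landau
models. \emph{Lett. Math. Phys.} 22 (1991).

\end{thebibliography}

\end{document}
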